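# Optimal regularity of pluricomplex Green functions whose poles reach the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a smooth strictly pseudoconvex domain, we prove that the pluricomplex Green function of any coherent ideal defined near the closure is $C^{1,1}$ off its poles, up to the boundary. The pole set may be singular and may meet the boundary in any way. On domains of finite type we prove Hölder continuity when the generators are only Hölder up to the boundary. This hypothesis is sharp: without it, the Green function of a divisor in the ball can be discontinuous on a set of nearly full measure. This disproves a statement announced, and later withdrawn, by Lárusson and Sigurdsson. For divisors defined by a function holomorphic near the closure, we also prove Hölder continuity on every smooth bounded pseudoconvex domain.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded domain and $\delta(z)=\operatorname{dist}(z,\partial\Omega)$. For $\varphi:\overline\Omega\to(-\infty,+\infty]$ put
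$$P\varphi=\sup\{u\in\mathrm{PSH}(\Omega):u\le\varphi\}.$$
Let $F=(F_1,\dots,F_N)\not\equiv0$ be holomorphic on $\Omega$ and continuous on $\overline\Omega$, and let $V=\{z\in\overline\Omega:F(z)=0\}$. The Green function of the ideal $(F)$ is
$$G_F=\sup\{u\in \mathrm{PSH}(\Omega):u\le0,\ u\le\log|F|+O(1)\text{ locally in }\Omega\}.$$
It belongs to its own defining class [RS]. For a single function $f$ it is the Green function of [LS], and
$$G_f=\log|f|+P(-\log|f|).$$
When $V$ meets $\partial\Omega$, the poles collide with the zero boundary values, and one faces a Dirichlet problem with unbounded data.

### Previous results

For finitely many point poles in a smooth strictly pseudoconvex domain, the Green function is $C^{1,1}$ off the poles (Guan [Gu], Błocki [Bł]). It need not be $C^2$ (Coman [Co]). McCleerey [Mc] proved $C^{1,1}$ regularity of envelopes with analytic singularities on compact Kähler manifolds, also with boundary. To my knowledge, these results do not cover poles running into a boundary with zero data. In that situation even continuity was known only in special cases.

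- Lárusson and Sigurdsson [LS, Theorem 3.9] asserted that the discontinuity set of $G_f$ is pluripolar when $\Omega$ is B-regular and $f$ is continuous on $\overline\Omega$. Their erratum withdrew the proof.
- Dieu [Di] proved continuity for hyperplanes through a point, under a dilation condition.
- Nilsson and Wikström [NW] and Nilsson [Ni] obtained continuity outside pluripolar sets under majorant conditions.
- Dao and Nguyen [DN] proved continuity of $P\varphi$ when there is a biholomorphic deformation compatible with $\varphi$.
- Dao, Nguyen and Tran [DNT] proved continuity for reduced divisors defined near $\overline\Omega$, on B-regular domains with a global inward holomorphic deformation. Convexifiable B-regular domains are examples.

These results leave open general strictly pseudoconvex domains, higher codimension, and all regularity beyond continuity.

### New results

"Smooth" means $C^\infty$, and psh means plurisubharmonic.

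**Theorem 1.** *Let $\Omega$ be smooth and strictly pseudoconvex, and let $F$ be holomorphic near $\overline\Omega$.*

*(a) The function $G_F$, extended by $0$ to $\partial\Omega\setminus V$, is locally $C^{1,1}$ on $\overline\Omega\setminus V$, and*
$$|\nabla G_F|\le C|F|^{-2},\qquad |\nabla^2G_F|\le C|F|^{-8}.$$

*(b) If $F=f$ is a single function, then $G_f-\log|f|$ is locally $C^{1,1}$ on all of $\Omega$, including the divisor.*

The class $C^{1,1}$ is optimal by [Co]. The gradient exponent is also optimal, as shown by $G_{z_1}=\log|z_1|-\frac12\log(1-|z_2|^2)$ in the ball of $\mathbb C^2$.

Call $\Omega$ *Hölder B-regular* if there is a Hölder function $\rho$ on $\overline\Omega$ with $\rho=0$ on $\partial\Omega$ and $\rho-|z|^2$ psh on $\Omega$. Every smooth pseudoconvex domain of finite type has such a function [Ca, HK].

**Theorem 2.** *Let $\Omega$ be Hölder B-regular.*

*(a) If $F$ is Hölder on $\overline\Omega$, then $G_F$ is locally Hölder on $\overline\Omega\setminus V$.*

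*(b) If $\varphi\in L^1_{\rm loc}(\Omega)$ and $e^{-\varphi}$ is Hölder on $\overline\Omega$, then $e^{-P\varphi}$ is Hölder on $\overline\Omega$, with boundary values $e^{-\varphi}$. In particular, $P\varphi$ is locally Hölder on $\Omega$.*

**Theorem 3.** *Let $\omega$ be a positive increasing function with $t^\alpha=O(\omega(t))$ as $t\to0$ for every $\alpha>0$, and let $\varepsilon>0$. There is a holomorphic function $f\not\equiv0$ on the unit ball $\mathbb B\subset\mathbb C^2$, with modulus of continuity at most $\omega$ on $\overline{\mathbb B}$ and continuous there, such that $G_f$ is discontinuous at every point of $\mathbb B$ outside a set of volume less than $\varepsilon$.*

*There is also a bounded B-regular domain in $\mathbb C^3$ on which the Green function of a hyperplane is discontinuous at a point off the hyperplane.*

Thus the assertion in [LS] is false. Also, the standing hypotheses of [DN] do not by themselves imply continuity, even on the ball.

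**Theorem 4.** *Let $\Omega$ be smooth and pseudoconvex, or convex. Let $\varphi=H-\psi$, where $H\in C(\overline\Omega)$ and $\psi\not\equiv-\infty$ is any psh function on a connected neighbourhood of $\overline\Omega$.*

*Then $P\varphi$ is continuous on $\Omega$, and locally Hölder if $H$ is Hölder. It is a locally uniform limit of continuous psh functions, each defined near $\overline\Omega$ and at most $\varphi$ on $\overline\Omega$.*

In particular $P(\min\{\varphi,j\})\to P\varphi$ locally uniformly. This is the type of approximation that was missing in [LS]. Theorem 4 appears to be new for smooth pseudoconvex domains even when $\psi=0$. It removes the barriers from the interior part of Walsh's theorem [Wa]; compare [Wi]. Continuity up to the boundary fails in this generality [GS].

I do not treat higher codimension on general domains of infinite type, and I do not claim that the exponent $8$ is sharp. The theorems of [DN, DNT] allow some irregular domains that are not covered here.

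**Method.** We modify Walsh's translation argument by using the maps $z\mapsto z+F_j(z)^kh$. These fix the poles and move points only as far as the boundary estimates allow. Second differences are used as in Bedford–Taylor [BT].

Throughout, $C$ and $c$ denote large and small positive constants that may change from line to line. In Sections 2–4 we normalize $|F|\le1$ on $\overline\Omega$ and write $G=G_F$.

## 2. Translations that fix the poles

**Lemma 2.1.** *Let $D\subset\Omega$ be open, with $\Omega\cap\partial D\cap V=\emptyset$. Let $w\le0$ be psh on $D$, with $w\le\log|F|+O(1)$ locally in $D$. If $\limsup_{z\to\zeta}w(z)\le G(\zeta)$ for all $\zeta\in\Omega\cap\partial D$, then $w\le G$ on $D$.*

*Proof.* By the pasting lemma, the function equal to $\max\{w,G\}$ on $D$ and to $G$ elsewhere is psh. It is a competitor for $G$. ∎

**Lemma 2.2.** *Suppose that $\Omega$ is Hölder B-regular and that $\rho$ and $g=e^{-\varphi}$ are $\alpha$-Hölder on $\overline\Omega$, where $0<\alpha\le1$. Put $\gamma=\alpha^2/2$. Then*
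$$g(z)\le e^{-P\varphi(z)}\le g(\xi)+C_0|z-\xi|^\gamma\qquad(z\in\Omega,\ \xi\in\partial\Omega).\tag{2.1}$$

*Proof.* The function $p=|z-\xi|^2-\rho$ is plurisuperharmonic, and $|z-\xi|^2\le p\le C|z-\xi|^\alpha$. Hence $g(\xi)+Cp^{\alpha/2}$ is a positive plurisuperharmonic majorant of $g$. Minus its logarithm is a psh minorant of $\varphi$. ∎

In the setting of Theorem 1, take a smooth defining function $\rho$ with $\rho-|z|^2$ psh. Then $|F|^2-C\rho$ is plurisuperharmonic for large $C$, so
$$P(-\log|F|)\ge-\tfrac12\log(|F|^2+C\delta).\tag{2.2}$$
We always have $G\ge\log|F|+P(-\log|F|)$. Thus (2.1) and (2.2) give
$$G\ge-C\left(\delta/|F|^k\right)^\gamma\quad\text{on }\Omega\setminus V.\tag{2.3}$$
Here $(k,\gamma)=(2,1)$ in Theorem 1. In Theorem 2(a), $\gamma$ comes from Lemma 2.2 and $k$ is an integer with $k\gamma\ge1$.

**Proposition 2.3.** *For $z\in\Omega\setminus V$ and $z'\in\Omega$,*
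$$G(z')\le G(z)+C\left(|z'-z|/|F(z)|^k\right)^\gamma.$$

*Proof.* Fix $j$ and $h\in\mathbb C^n$. Put
$$Y(z)=F_j(z)^kh,\qquad D=\{z\in\Omega:z+Y(z)\in\Omega\}.$$
Then $V\cap\Omega\subset D$. Near each point of $V\cap\Omega$ we have $|F(z+Y(z))|=O(|F(z)|)$, because $F$ is locally Lipschitz in $\Omega$. So $G(z+Y(z))$ is nonpositive, psh, and has the required singularities on $D$.

If $\zeta\in\Omega\cap\partial D$, then $\delta(\zeta)\le|F(\zeta)|^k|h|$. By (2.3), $G(\zeta)\ge-C|h|^\gamma$. Lemma 2.1 therefore gives
$$G(z+Y(z))-C|h|^\gamma\le G(z)\qquad(z\in D).$$
Given $z$ and $z'$, choose $j$ with $|F_j(z)|$ maximal and take $h=(z'-z)/F_j(z)^k$. ∎

Together with (2.3), this proves Theorem 2(a) and the gradient bound in Theorem 1.

## 3. Second derivatives: proof of Theorem 1(a)

If $V\cap\Omega=\emptyset$, then $G=0$ and everything in this section is trivial. Otherwise $G<0$, and Hopf's lemma gives $G\le c_0\rho$ for some $c_0>0$.

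We use the following consequence of Lemma 2.1 and the maximum principle.

**(M)** If $D\subset\Omega$ is open, $\overline D\cap V=\emptyset$, $w\in \mathrm{PSH}(D)\cap C(\overline D)$ and $w\le G$ on $\partial D$, then $w\le G$ on $D$.

Write $\partial\rho\cdot X=\sum\rho_jX_j$. Near $\partial\Omega$ put $\mathbf n=\overline{\partial\rho}/|\partial\rho|^2$, so that $\partial\rho\cdot\mathbf n=1$.

**Proposition 3.1.** *Let $\xi\in\partial\Omega\setminus V$ and $m=|F(\xi)|$. There is $a\in[0,Cm^{-2}]$ such that*
$$|G(z)-a\rho(z)|\le Cm^{-8}|z-\xi|^2\qquad(z\in\overline\Omega,\ |z-\xi|\le cm).$$
*The constants do not depend on $\xi$.*

*Proof.* Choose $r=cm$ so that $|F|\ge m/2$ and $|\nabla\rho|$ is bounded below on $\overline B(\xi,2r)$. On the part of this ball in $\overline\Omega$, the function $G$ is $Cm^{-2}$-Lipschitz and $|G|\le Cm^{-2}|\rho|$.

*Step 1: tangential derivatives.* This is a finite-difference form of the barrier argument in [CKNS]. Let $x\in\Omega\cap B(\xi,r/2)$, and let $\tau$ be a unit vector with $d\rho_x(\tau)=0$.

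Every real linear form is the real part of a complex linear form. Hence there is a complex linear form $\ell$, of bounded norm, such that the holomorphic field
$$X(z)=\tau+\ell(z-x)\mathbf n(x)$$
satisfies $d\rho_z(X(z))=O(|z-x|^2)$. Consequently, for small $t>0$,
$$|\rho(z+tX(z))-\rho(z)|\le C(t|z-x|^2+t^2).\tag{3.1}$$

Let $D=\{z\in\Omega\cap B(x,r):z+tX(z)\in\Omega\}$ and $K=Cm^{-4}$, with $C$ large. On $\partial D$ we have
$$G(z+tX(z))-G(z)\le K(t|z-x|^2+t^2).$$
Indeed, there are three cases.

- If $z\in\partial\Omega$, the left side is nonpositive.
- If $z+tX(z)\in\partial\Omega$, use $|G|\le Cm^{-2}|\rho|$ and (3.1).
- If $|z-x|=r$, use the Lipschitz bound.

Apply (M) to the psh function $G(z+tX(z))+Kt(\rho(z)-|z-x|^2)-Kt^2$. At $z=x$ this gives
$$G(x+t\tau)-G(x)\le K|\rho(x)|t+Kt^2.$$
Thus $G$ is $Ks$-Lipschitz along smooth curves in $\{\rho=-s\}\cap B(\xi,r/2)$.

*Step 2: the normal direction.* Let $x_s$ be the point on the inner normal at $\xi$ with $\rho(x_s)=-s$. Put $q(s)=-G(x_s)/s$, so that $c_0\le q\le Cm^{-2}$.

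Let $r'$ be a small fixed multiple of $r$. A point $z\in\overline B(\xi,r')$ with $\rho(z)=-s<0$ is joined to $x_s$ by a curve as above, of length at most $C|z-\xi|$. Therefore
$$|G(z)-q(s)\rho(z)|\le CKs|z-\xi|\le c_0|z-\xi|^2+K_1s^2,\qquad K_1=Cm^{-8}.\tag{3.2}$$

Fix $0<t\le c'm^4$, with $c'$ small, and let $D=\{-t<\rho<0\}\cap B(\xi,r')$. On $\partial D$,
$$|G-q(t)\rho|\le c_0|z-\xi|^2-K_1t\rho.$$
This is trivial where $\rho=0$, and it is (3.2) where $\rho=-t$. On the sphere it follows from $Cm^{-2}t\le c_0r'^2$.

Hence $w_-\le G\le w_+$ on $\partial D$, where
$$w_-=(q(t)+K_1t)\rho-c_0|z-\xi|^2,$$
$$w_+=(q(t)-K_1t)\rho+c_0|z-\xi|^2-A\rho(\rho+t),\qquad A>0.$$
The function $w_-$ is psh because $q(t)\ge c_0$. Since $\Delta(\rho(\rho+t))\ge c$ on $D$, the function $w_+$ is superharmonic for $A=CK_1$. By (M) and the subharmonicity of $G$, we have $w_-\le G\le w_+$ throughout $D$.

Evaluating at $x_s$ gives
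$$|q(s)-q(t)|\le CK_1t\qquad(0<s<t\le c'm^4).$$
So $a=\lim_{s\to0}q(s)$ exists and $|q(s)-a|\le CK_1s$.

Now let $s=|\rho(z)|\le C|z-\xi|$. If $s\le c'm^4$, the proposition follows from (3.2). Otherwise $|G-a\rho|\le Cm^{-2}s\le Cm^{-6}s^2$. ∎

Write
$$\Delta_Yu(z)=\tfrac12\big(u(z+Y)+u(z-Y)\big)-u(z).$$
Suppose that $z\in\Omega\setminus V$ and $|Y|\le c|F(z)|$, that both points $z\pm Y$ lie in $\overline\Omega$, and that one of them lies on $\partial\Omega$. Proposition 3.1 at that boundary point gives
$$\Delta_YG(z)\le C|F(z)|^{-8}|Y|^2.\tag{3.3}$$

Take $Y(z)=F_j(z)^4h$ with $|h|\le c$, and let $D=\{z\in\Omega:z\pm Y(z)\in\Omega\}$. As in Proposition 2.3, the function
$$w(z)=\tfrac12\big(G(z+Y(z))+G(z-Y(z))\big)-C|h|^2$$
is nonpositive and psh on $D$, and has the required singularities. By (3.3) and the continuity of $G$ on $\overline\Omega\setminus V$, it satisfies the boundary condition of Lemma 2.1. Hence $w\le G$.

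Choosing $j$ with $|F_j(z)|$ maximal, we see that (3.3) holds at every $z\in\Omega\setminus V$ whenever $|Y|<\min\{\delta(z),c|F(z)|^4\}$. Thus the real Hessian of $G$ is at most $C|F|^{-8}I$ in the sense of distributions. Its trace is nonnegative, so it is also at least $-C|F|^{-8}I$. Since $\partial\Omega$ is smooth, Theorem 1(a) follows. ∎

## 4. Regularity across the infinite locus

To get estimates where $\varphi=+\infty$, we let the envelope itself determine the size of the translation.

Assume that $e^{-\varphi}\in C(\overline\Omega)$ and $\varphi\in L^1_{\rm loc}(\Omega)$, and put $v=P\varphi$. The submean inequality bounds $v$ locally from above, and $v\ge\min\varphi$. By continuity of $\varphi$ we have $v^*\le\varphi$. So $v=v^*$ is psh and locally bounded.

**Lemma 4.1.** *Let $r,k>0$, and let $\Psi$ be psh on*
$$\mathcal D=\{(z,Y)\in\Omega\times\mathbb C^n:|Y|<re^{-kv(z)}\}.$$
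*If $\Psi(z,Y)\le\varphi(z)$ whenever $|Y|<re^{-k\varphi(z)}$, then $\Psi(z,Y)\le v(z)$ on all of $\mathcal D$.*

*Proof.* For $t>v(z)$ put $M(z,t)=\max_{|Y|\le re^{-kt}}\Psi(z,Y)$. Then
$$M(z,\operatorname{Re}\tau)=\max_{|b|\le1}\Psi(z,re^{-k\tau}b)$$
is psh on $\{v(z)<\operatorname{Re}\tau\}$. Over each ball in $\Omega$, this set is a pseudoconvex tube with connected fibres.

Kiselman's minimum principle [Ki] says that on such a tube, the fibrewise infimum of a psh function independent of $\operatorname{Im}\tau$ is psh. Thus
$$W(z)=\inf_{t>v(z)}\max\{M(z,t),t\}$$
is psh. Letting $t\downarrow\varphi(z)$ at points where $\varphi$ is finite shows that $W\le\varphi$. Hence $W\le v$.

For each $z$ there are therefore $t_i>v(z)$ with $t_i\to v(z)$ and $\limsup M(z,t_i)\le v(z)$. If $(z,Y)\in\mathcal D$, then $\Psi(z,Y)\le M(z,t_i)$ for large $i$. ∎

**Proof of Theorem 2(b).** Let $g=e^{-\varphi}$. Enlarge $C_0$ in (2.1) so that it is also a $\gamma$-Hölder constant for $g$. For $0<\lambda<1$, take $k=1/\gamma$ and $C_0r^\gamma=\lambda$. Then
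$$\mathcal D=\{C_0|Y|^\gamma<\lambda e^{-v(z)}\}.$$
On $\mathcal D$ define
$$\Psi(z,Y)=\max\{v(z),\ v(z+Y)+\log(1-\lambda)\}$$
if $z+Y\in\Omega$, and $\Psi(z,Y)=v(z)$ otherwise.

If $(z,Y)\in\mathcal D$ and $z+Y\in\partial\Omega$, then (2.1) gives $g(z+Y)\ge(1-\lambda)e^{-v(z)}$. Since $v\le\varphi$, the pasting lemma shows that $\Psi$ is psh.

If $C_0|Y|^\gamma<\lambda g(z)$ and $z+Y\in\Omega$, then $g(z+Y)\ge(1-\lambda)g(z)$. So $\Psi$ satisfies the hypothesis of Lemma 4.1. We conclude that
$$e^{-v(z+Y)}\ge(1-\lambda)e^{-v(z)}\qquad\text{whenever }(z,Y)\in\mathcal D,\ z+Y\in\Omega.$$
Optimizing over $\lambda$ gives $e^{-v(z+Y)}\ge e^{-v(z)}-C_0|Y|^\gamma$ for all $z,z+Y\in\Omega$. The boundary values follow from (2.1). ∎

**Proof of Theorem 1(b).** Here $\varphi=-\log|f|$ and $v=G+\varphi\ge0$. Take $k=4$ and $r$ small. Taylor's formula gives
$$|\Delta_Y\varphi(z)|\le Cr^2\qquad\text{if }f(z)\ne0,\ |Y|\le4r|f(z)|^4.\tag{4.1}$$
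With $C_1$ large and independent of $r$, define on $\mathcal D$
$$\Psi(z,Y)=\max\left\{v(z),\ \tfrac12\big(v(z+Y)+v(z-Y)\big)-C_1r^2\right\}$$
if both $z\pm Y\in\Omega$, and $\Psi(z,Y)=v(z)$ otherwise.

At a point of $\mathcal D$ where the two definitions meet, both $z\pm Y$ lie in $\overline\Omega$ and one lies on $\partial\Omega$. Thus $\delta(z)\le|Y|<re^{-2v(z)}$. By (2.2),
$$e^{-2v(z)}\le|f(z)|^2+Cre^{-2v(z)}.$$
It follows that $e^{-2v(z)}\le2|f(z)|^2$, and so $|Y|\le4r|f(z)|^4$. Now (3.3) and (4.1) give $\Delta_Yv(z)\le C_1r^2$. Since $v$ is continuous on $\overline\Omega\setminus V$, the function $\Psi$ is psh.

By (4.1) and $v\le\varphi$, Lemma 4.1 applies. It gives $\Delta_Yv(z)\le C_1r^2$ whenever $|Y|<\min\{\delta(z),re^{-4v(z)}\}$. Varying $r$, we get
$$\Delta_Yv(z)\le C_1e^{8v(z)}|Y|^2$$
for all small $Y$, locally uniformly in $z\in\Omega$. As in Section 3, subharmonicity turns this into a two-sided local bound on the Hessian. ∎

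## 5. Proof of Theorem 3

Fix $r_0<1$. In this section $c$, $c_1$ and $C$ depend only on $r_0$. Put
$$S(z)=\frac{1+z_1}{1-z_1},\qquad f_0=(1-z_1)^2e^{-S}.$$
The function $f_0$ is Lipschitz on $\overline{\mathbb B}$ and vanishes there only at $(1,0)$.

The next lemma produces a divisor whose Green function is bounded away from zero at one prescribed point but is small on average.

**Lemma 5.1.** *There is $c_1>0$ with the following property. Let $|x|\le r_0$ and $0<\eta<1$. There are functions $h,\chi$, holomorphic near $\overline{\mathbb B}$, with $|\chi|\le1$ on $\mathbb B$, such that:*

1. *the $C^{\eta/10}(\overline{\mathbb B})$ norm of $f_0h$ is as small as we prescribe;*
2. *$w=\log|1+h|+\eta\log|\chi|-\eta$ satisfies $w\le0$ and $\int_{\mathbb B}|w|\le C\eta$;*
3. *$G_{1+h}(x)\le-c_1$.*

*Proof.* Let $L$ be the complex line through $x$ and $(1,t)$, with $t>0$ small. Choose an automorphism $(\phi,\chi)$ of $\mathbb B$ that sends $x$ to $0$ and $L\cap\mathbb B$ to the first coordinate axis. It is $C$-bi-Lipschitz.

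The function $S$ maps the disc $L\cap\mathbb B$ conformally onto a bounded disc in the right half-plane. Hence
$$S=a+R\,\mu(\phi)\quad\text{on }L\cap\overline{\mathbb B},\qquad \operatorname{Re}a\ge R>0,$$
where $\mu$ is an automorphism of the unit disc. The slope of $L$ is bounded and $|\partial S/\partial z_1|\ge\frac12$. Therefore
$$R(1-|\mu(0)|^2)=R|\mu'(0)|\ge c.\tag{5.1}$$
As $t\to0$, the discs $L\cap\mathbb B$ come arbitrarily close to $(1,0)$, so $R\to\infty$. We take $R$ large. Then $|\mu'|\le CR$ by (5.1). On $L\cap\overline{\mathbb B}$ we have $|S|\le CR$, and hence $|1-z_1|\ge c/R$.

With a phase $\vartheta$ to be chosen, define
$$h=e^{i\vartheta}e^{R\mu(\phi)}\phi^d,\qquad d=\lceil e^{5R/\eta}\rceil.$$
Then $|h|\le e^R$, and $f_0h$ has Lipschitz constant at most $e^{7R/\eta}$. We consider two regions.

*Where $|\chi|\ge e^{-2R/\eta}$*, the inequality $|\phi|^2\le1-|\chi|^2$ gives
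$$|h|\le\exp\left(R-\tfrac12e^{R/\eta}\right)\le e^{-R}\le\eta.$$
So $w\le0$ there.

*Where $|\chi|\le e^{-2R/\eta}$*, we have $w\le\log(1+e^R)-2R<0$. Let $z^*\in L\cap\overline{\mathbb B}$ satisfy $\phi(z^*)=\phi(z)$. Then $|z-z^*|\le Ce^{-2R}$, so $|S(z)-S(z^*)|\le1$. Hence $|e^{-S}h|\le e^{1-\operatorname{Re}a}\le e^{1-R}$.

Thus $|f_0h|\le Ce^{-R}$ everywhere. Interpolating with the Lipschitz bound gives $\|f_0h\|_{C^{\eta/10}}\le Ce^{-R/5}$. This proves (1).

Also $\int_{\mathbb B}|\log|\chi||\le C$, and the mean of $\log|1+h|$ over $\mathbb B$ is at least $\log|1+h(0)|\ge-\eta$. This completes (2).

For (3), restrict $P(-\log|1+h|)$ to $L$, with coordinate $\phi$. Since $h(x)=0$, the submean inequality on circles $|\phi|=s\uparrow1$ gives
$$G_{1+h}(x)\le-\frac1{2\pi}\int_0^{2\pi}\log\left|1+e^{i\vartheta}e^{R\mu(e^{i\theta})}e^{id\theta}\right|d\theta.$$
By Jensen's formula, the mean of the right side over $\vartheta$ is
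$$-\frac R{2\pi}\int_0^{2\pi}\big(\operatorname{Re}\mu(e^{i\theta})\big)^+d\theta
\le-\frac R\pi\,\frac{1-|\mu(0)|}{1+|\mu(0)|}\le-c_1.$$
Here we used the lower bound for the Poisson kernel at $\mu(0)$, and then (5.1). So some $\vartheta$ gives (3). ∎

**Construction of $f$.** Let $(x_k)$ be dense in $\{|z|\le r_0\}$, and put $\eta_k=2^{-k}\eta$. Apply the lemma successively to $(x_k,\eta_k)$, obtaining $h_k,\chi_k,w_k$. Put
$$f_k=f_0\prod_{j\le k}(1+h_j).$$
By (1) and the hypothesis on $\omega$, we can arrange that $|f_0h_k|\le2^{-k}$ and $|f_k-f_{k-1}|\le2^{-k}$, and that $f_k-f_{k-1}$ has modulus of continuity at most $2^{-k}\omega$.

Then $f_k\to f$ uniformly, and a constant multiple of $f$ has modulus at most $\omega$. The product $\prod(1+h_k)$ converges absolutely and locally uniformly in $\mathbb B$. So $f\not\equiv0$, and $f$ is divisible by each $1+h_k$. In particular,
$$G_f(x_k)\le G_{1+h_k}(x_k)\le-c_1\qquad\text{for all }k.$$

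On the other hand, $u=\sum w_k$ is nonpositive and psh, and $u\le\log|f/f_0|$. Thus $G_f\ge u$, and $\int|u|\le C\eta$. So $G_f>-c_1$ outside a set of volume at most $C\eta/c_1$.

By density of $(x_k)$, the function $G_f$ is discontinuous at every point of $\{|z|<r_0\}$ where $G_f>-c_1$. Choosing first $r_0$ near $1$, and then $\eta$ small, proves the first assertion.

**The hyperplane example.** The map
$$\Phi(z,t)=(z,\ f(z)+\eta tf_0(z))$$
is a biholomorphism from the unit ball of $\mathbb C^3$ onto a bounded domain $\Omega'$. It is a homeomorphism of the closures, since $f_0(z)=0$ forces $t=0$. So $\Omega'$ is B-regular.

Let $G'$ be the Green function of $\{z_3=0\}$ in $\Omega'$. The function
$$\log|f/f_0+\eta t|+\sum_k\eta_k(\log|\chi_k|-1)-\eta$$
is at most $\log(e^u+\eta)-\eta\le0$, so it is a competitor for $G'\circ\Phi$. Hence
$$u(z)-\eta\le G'(\Phi(z,0))\le G_f(z).$$
For small $\eta$, the same density argument shows that $G'$ is discontinuous at points where it is finite. ∎

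## 6. Proof of Theorem 4

### 6.1. Reduction to an extension statement

Extend $H$ to a bounded function on $\mathbb C^n$ with modulus of continuity $\omega$, keeping it Hölder if it was Hölder. After adding constants, assume $H\ge0$ and $\psi\le0$ near $\overline\Omega$.

Put $v=P\varphi$. The spherical means of $\psi$ are convex in the logarithm of the radius. Hence the submean inequality gives
$$0\le v\le C(1+|\log\delta|).$$
The psh function $v^*+\psi$ is at most $H$ almost everywhere, and therefore everywhere. So $v=v^*$ is psh.

From now on, $\rho$ is the signed distance to $\partial\Omega$, negative inside, and $\Omega_t=\{\rho<t\}$. For small $\varepsilon$, let $u$ be the mean of $v$ over balls of radius $\varepsilon/2$. On $\Omega_{-\varepsilon}$ it is psh and satisfies
$$0\le v\le u\le M:=C\log(1/\varepsilon),\qquad u\le\varphi+\omega(\varepsilon),\qquad |\nabla u|\le CM/\varepsilon.$$
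Put $T=\varepsilon^{-1/14}$.

**Proposition 6.1.** *There is $\beta=\beta(\Omega)>0$ such that, for all small $\varepsilon$, there is a continuous psh function $U\le\varphi$ on $\Omega_\varepsilon$ with*
$$U\ge u-E\quad\text{on }\Omega_{-\sqrt\varepsilon},\qquad E=2\omega(\sqrt\varepsilon)+CMT^{-\beta}.$$

This implies Theorem 4. Indeed, $u-E\le U\le v\le u$ on $\Omega_{-\sqrt\varepsilon}$, and $E\to0$. Locally,
$$|v(z)-v(z')|\le E+CM|z-z'|/\varepsilon.$$
If $H$ is Hölder, the choice $\varepsilon=|z-z'|^{1/2}$ gives a Hölder estimate.

### 6.2. Averaging along a slit

We use a quantitative form of the non-thinness of a segment, a property also used in [DN]. Take the harmonic measure at $0$ of $\{|t|<T\}\setminus[1,T)$, and let $\nu$ be its restriction to the slit. The circle has harmonic measure at most $CT^{-1/2}$, by Beurling's estimate.

Whenever the segment $z+[1,T]Y$ lies in $\Omega_{-\varepsilon}$, put
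$$\tilde u(z,Y)=\int_1^Tu(z+tY)\,d\nu(t).$$
This function is continuous and psh in $(z,Y)$, with values in $[0,M]$.

Let $z\in\Omega_\varepsilon$ and $T|Y|\le\sqrt\varepsilon$. Since $t\mapsto\psi(z+tY)$ is subharmonic and nonpositive, $\psi(z)\le\int\psi(z+tY)\,d\nu$. Therefore
$$\tilde u(z,Y)\le\varphi(z)+2\omega(\sqrt\varepsilon).\tag{6.1}$$
If the whole disc $\{z+tY:|t|\le T\}$ lies in $\Omega_{-\varepsilon}$, then also
$$\tilde u(z,Y)\ge u(z)-CMT^{-1/2}.\tag{6.2}$$

If $\Omega$ is convex, fix $z_*\in\Omega$ and take $Y(z)=C\varepsilon(z_*-z)$ with $C$ large. Then $\tilde u(z,Y(z))-2\omega(\sqrt\varepsilon)$ is defined on $\Omega_\varepsilon$ and proves the proposition.

Now let $\Omega$ be smooth and pseudoconvex. There may be no inward holomorphic field, so we will maximize over inward vectors $Y$, with a penalty.

### 6.3. Transport of inward vectors

Let $\mathsf L(A,B)=\sum\rho_{j\bar k}A_j\overline{B_k}$, and define $\mathbf n$ as in Section 3. For $z$ near $\partial\Omega$ and a unit vector $e$, put
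$$\sigma=\sigma(z,e)=\big(|\mathsf L(e,e)|+|\partial\rho\cdot e|+|\rho|\big)^{1/2},\qquad y=y(z,Y)=-\partial\rho(z)\cdot Y.$$
Pseudoconvexity gives
$$\mathsf L(e,e)\ge-C(|\partial\rho\cdot e|+|\rho|).\tag{6.3}$$

The next lemma is a quantitative relative of the Boas–Straube identity, which says that D'Angelo's form is closed on the Levi null space [BS].

**Lemma 6.2.** *Suppose $y\ne0$ and put $R=|Y|/|y|$. There is $Y'$ with $|Y'|\le C|Y|$ such that, along $\zeta\mapsto(z+\zeta e,Y+\zeta Y')$, the function $\log y=a+ib$ satisfies at $\zeta=0$*
$$b_\zeta=0,\qquad |b_{\zeta\bar\zeta}|\le CR\sigma,\qquad |a_\zeta|^2+|a_{\zeta\bar\zeta}|\le C(1+R^2\sigma^2).$$

*Proof.* Put $h=\mathsf L(\mathbf n,e)$, $S=\sum\rho_{jk}Y_je_k$ and $Q=\sum\rho_{jk\bar l}Y_je_k\bar e_l$. We claim that, for some bounded real number $\lambda$,
$$\mathsf L(Y,e)=-hy+O(\sigma|Y|),\qquad Q-hS=\lambda y+O(\sigma|Y|).\tag{6.4}$$

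All these expressions are linear in $Y$, with coefficients Lipschitz in $(z,e)$. The claim is trivial unless $\sigma$ is small. In that case we may move $(z,e)$ by $O(\sigma^2)$ and assume that $z\in\partial\Omega$ and $\partial\rho\cdot e=0$.

The vector $Y+y\mathbf n$ is complex tangent. So the first estimate follows from the Cauchy–Schwarz inequality for the Levi form.

For the second, set
$$e(x)=e-(\partial\rho(x)\cdot e)\,\mathbf n(x),\qquad \Lambda(x)=\mathsf L_x(e(x),e(x)).$$
The function $\Lambda$ is nonnegative on $\partial\Omega$ and has bounded second derivatives. Its tangential gradient at $z$ is therefore $O(\sqrt{\Lambda(z)})=O(\sigma)$. Thus $\partial\Lambda\cdot Y=\lambda_1y+O(\sigma|Y|)$ with $\lambda_1$ real and bounded. Direct differentiation gives
$$\partial\Lambda\cdot Y=Q-hS-\bar h\,\mathsf L(Y,e).$$
This proves (6.4), with $\lambda=\lambda_1-|h|^2$.

Now take $Y'=\kappa\mathbf n(z)$ with $\kappa\in\mathbb C$. At $\zeta=0$,
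$$y_{\bar\zeta}=-\mathsf L(Y,e),\qquad y_\zeta=-S-\kappa,\qquad y_{\zeta\bar\zeta}=-Q-\kappa h=-(Q-hS)+hy_\zeta.$$
Put $p=y_{\bar\zeta}/y=h+O(R\sigma)$, and choose $\kappa$ so that $y_\zeta=\bar py$. Then $|\kappa|\le C|Y|$, $b_\zeta=0$ and $a_\zeta=\bar p$. Moreover,
$$(\log y)_{\zeta\bar\zeta}=-\lambda+|h|^2-|p|^2+O(R\sigma).$$
Taking real and imaginary parts finishes the proof. ∎

### 6.4. Proof of Proposition 6.1

Put $s=\varepsilon T^4=T^{-10}$. For $z$ in the collar $\mathcal C=\{-s<\rho<\varepsilon\}$, let
$$K_z=\{Y:\ |\arg y|\le1,\ \ |y|\ge3\varepsilon,\ \ |Y|\le\varepsilon T^2\}.$$
For $Y\in K_z$ and $1\le t\le T$,
$$\rho(z+tY)\le\rho(z)-2t\operatorname{Re}y+C\varepsilon^2T^6<-\varepsilon.$$
So $\tilde u(z,Y)$ is defined and satisfies (6.1). Also $R\le T^2$ on $K_z$.

**The penalty.** Let $m=2-c|z|^2$, with $c$ so small that $1\le m\le2$ near $\overline\Omega$. For $0<\beta\le\frac12$ put
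$$\theta(z,Y)=(\arg y)^2+m\sum_{i=1}^3e^{\beta\ell_i},$$
where
$$\ell_1=\log\frac{3\varepsilon}{|y|},\qquad \ell_2=\log\frac{|Y|}{\varepsilon T^2},\qquad \ell_3=\log\frac{2\varepsilon-\rho}{s}.$$

We estimate $\theta_{\zeta\bar\zeta}$ along the line of Lemma 6.2, for $Y\in K_z$. The first term contributes at most $CR\sigma$. For each $\ell=\ell_i$,
$$(me^{\beta\ell})_{\zeta\bar\zeta}\le e^{\beta\ell}\left[-c+C\beta|\ell_\zeta|+m\beta\big(\ell_{\zeta\bar\zeta}+\beta|\ell_\zeta|^2\big)\right].$$

For $i=1,2$ we have $\ell_i\le0$, and Lemma 6.2 bounds the bracket by $-c+C\beta(1+R^2\sigma^2)$.

For $i=3$ we use the Diederich–Fornæss computation [DF]. Since $2\varepsilon-\rho\ge|\rho|$ on $\mathcal C$, (6.3) gives $\ell_{\zeta\bar\zeta}\le C(1+|\ell_\zeta|)-|\ell_\zeta|^2$. So the bracket is at most $-c+C\beta$.

Fix $\beta$ with $C\beta\le c$. It depends only on $\Omega$. Since $\sigma$ is bounded, we obtain
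$$\theta_{\zeta\bar\zeta}\le C_1T^4\sigma(z,e).\tag{6.5}$$

**A small correction.** By (6.3), on $\mathcal C$,
$$\left(\rho+\frac{\rho^2}{4s}\right)_{\zeta\bar\zeta}=\left(1+\frac\rho{2s}\right)\mathsf L(e,e)+\frac{|\partial\rho\cdot e|^2}{2s}\ge\tfrac12\sigma^2-C_2s.$$
Hence the function
$$\Gamma=s^{-1/2}\left(\rho+\frac{\rho^2}{4s}+(C_2+1)s|z|^2\right)$$
satisfies
$$\Gamma_{\zeta\bar\zeta}\ge\sigma,\qquad T^4|\Gamma|\le CT^4\sqrt s=C/T.\tag{6.6}$$

**The extension.** On $\mathcal C$ define
$$W(z)=\max_{Y\in K_z}\big(\tilde u(z,Y)-2M\theta(z,Y)\big)+2C_1MT^4\,\Gamma(z).$$

If equality holds in one of the three constraints defining $K_z$, then the $Y$-dependent part of $\theta$ is at least $1$. At $Y_0=-\varepsilon T\mathbf n(z)\in K_z$, that part is $O(T^{-\beta})$. Since $0\le\tilde u\le M$, all three constraints are strict at every maximizer when $\varepsilon$ is small. Together with compactness, this shows that $W$ is continuous.

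Fix $z$, a maximizer $Y$, and a unit vector $e$, and take $Y'$ from Lemma 6.2. For small $\zeta$ we have $Y+\zeta Y'\in K_{z+\zeta e}$. Thus $W(z+\zeta e)$ is bounded below, with equality at $\zeta=0$, by
$$(\tilde u-2M\theta)(z+\zeta e,Y+\zeta Y')+2C_1MT^4\,\Gamma(z+\zeta e).$$
By (6.5) and (6.6), this is a subharmonic function plus a smooth function whose Laplacian at $0$ is nonnegative.

It follows that, for each $\eta>0$, the function $W+\eta|z|^2$ satisfies the submean inequality on all sufficiently small circles about each point of each complex line. Therefore $W$ is psh.

**Gluing.** On $\{\rho=-\varepsilon T^3\}$, the choice $Y=Y_0$ and (6.2) give $W>u-C_3MT^{-\beta}$. Put $W_1=W+C_3MT^{-\beta}$. Near $\{\rho=-s\}$ we have $\theta\ge1$, and so $W_1<0\le u$ there when $\varepsilon$ is small. Hence
$$U_1=\begin{cases}u,&\rho\le-s,\\ \max\{u,W_1\},&-s<\rho\le-\varepsilon T^3,\\ W_1,&-\varepsilon T^3<\rho<\varepsilon\end{cases}$$
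is continuous and psh on $\Omega_\varepsilon$.

By (6.1) and (6.6), $U_1\le\varphi+E$. Also $U_1=u$ on $\Omega_{-\sqrt\varepsilon}$, because $s\le\sqrt\varepsilon$. The function $U=U_1-E$ proves Proposition 6.1, and with it Theorem 4. ∎
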